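# Necessary and sufficient conditions for the limit laws of the NPMLE in monotone binary regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit theorems for the nonparametric maximum likelihood estimator (NPMLE) in monotone binary regression are known under various regularity assumptions. We determine which limits can occur, and when, without any smoothness assumption. At a continuity point of a fixed regression function with value in $(0,1)$, the NPMLE has a nondegenerate limit law if and only if the function is regularly varying there and its two sides are balanced. These laws form a two-parameter family, which contains Chernoff's law, the law for flat functions and the uniform law. For functions that change with the sample size, the limits are exactly the slopes of convex minorants of Brownian motion with convex drift. For all monotone functions bounded away from 0 and 1, the $L^1$-error fluctuates at order $n^{-1/2}$. It is asymptotically normal if and only if the feature impact is weak on no interval. For a fixed function, this means that it is strictly increasing. We also answer the pointwise bootstrap question of Kieffer and Rohde.

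## 1 Introduction

The NPMLE of a monotone regression function with binary labels has several known limit laws. Chernoff's law appears at a point of positive derivative, and other laws appear where derivatives vanish. Kieffer and Rohde (2025) found a further one for slopes of order $n^{-1/2}$. The $L^1$-error is asymptotically normal for smooth functions with positive derivative, but not for constant ones.

Each of these results assumes a particular form of the regression function, although the estimator is used because it needs none. The aim of this article is to find all the limit laws and to say which functions produce them.

### 1.1 State of the art

The pointwise Chernoff limit goes back to Prakasa Rao (1969) and Brunk (1970); see Groeneboom and Wellner (1992) for binary data. Wright (1981) and Leurgans (1982) treated power behaviour, and Carolan and Dykstra (1999) flat parts. Anevski and Hössjer (2002, 2006) treated jumps and gave a general scheme. Cator (2011) obtained rates for arbitrary monotone functions.

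The most general pointwise limit theorem we know is due to Mallick, Sarkar and Kuchibhotla (2023). It covers triangular arrays whose rescaled regression functions converge and satisfy a growth condition, with regularly varying functions as an example. All these conditions are sufficient ones, and Mallick et al. pose the characterization of all limit laws as an open problem. For sample quantiles, the corresponding theory is due to Smirnov (1949); see also Knight (2002).

Asymptotic normality of the $L^1$-error was found by Groeneboom (1985), proved by Groeneboom, Hooghiemstra and Lopuhaä (1999), and extended by Durot (2002, 2007, 2008). These results need a derivative that is Hölder continuous and bounded away from zero.

Kieffer and Rohde (2025) studied the weak-feature-impact array $\Phi_n=\Phi_0(\delta_n\,\cdot)$ with smooth $\Phi_0$. They found a phase transition at $n\delta_n^2\asymp1$, both pointwise and in $L^1$. They asked to what extent a bootstrap can reproduce the pointwise law across this transition.

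### 1.2 The setting

Let $(X_i,Y_i)$, $i\le n$, be i.i.d. with $\mathbb P(Y=1\mid X)=\Phi_n(X)$, where $\Phi_n$ is any nondecreasing function and $X$ has a continuous distribution function $F_X$. The NPMLE $\hat\Phi_n$ depends on the features only through their order. Replacing $X$ by $F_X(X)$, we therefore take $X$ uniform on $[0,1]$, except when we discuss the bootstrap. We put $\Phi_n=-\infty$ on $(-\infty,0)$ and $\Phi_n=+\infty$ on $(1,\infty)$.

### 1.3 Overview of the results

The local results (Section 3) solve the problem of Mallick et al. for binary labels.

- Theorem 3.1 identifies all limit laws for arrays that have no jump at the point considered and whose value there stays away from 0 and 1.
- Theorem 3.2 gives a necessary and sufficient condition for a fixed function to produce a limit law, and lists these laws. In particular, differentiability with positive derivative is *necessary* for the classical $n^{1/3}$ Chernoff limit.

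The global results (Section 4) concern functions bounded away from 0 and 1.

- Theorem 4.1 shows that the $L^1$-error is asymptotically normal if and only if $\sqrt n(\Phi_n(v)-\Phi_n(u))\to\infty$ for all $u<v$. Weak feature impact on some interval is thus the only obstruction.
- Theorem 4.2 gives a finite-sample normal approximation, uniformly over monotone functions. Its proof rests on a near-additivity of the error and uses no strong approximation.

Section 2 collects the tools, and Section 5 treats the bootstrap. The proofs are in Sections 6–10 and the Appendix.

## 2 Notation and preliminaries on the NPMLE

Given the features, we are in the *sequence model*: $f_1\le\dots\le f_n$ are fixed, and the labels $Y_i\sim\mathrm{Bernoulli}(f_i)$ are independent. Put $\varepsilon_i=Y_i-f_i$. Put $f_i=-\infty$ for $i\le0$ and $f_i=+\infty$ for $i>n$. The letter $K$ denotes constants that may change from line to line.

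The NPMLE is $\hat f=\Pi Y$, where $\Pi$ is the Euclidean projection onto nondecreasing vectors. Its entries are the slopes of the greatest convex minorant of $S_k=\sum_{i\le k}Y_i$, and $\hat f_i$ is the max–min, over $u\le i\le v$, of the average of $Y_u,\dots,Y_v$ (Groeneboom and Jongbloed, 2014). We have $\hat\Phi_n(x)=\hat f_t$ with $t=\#\{i:X_i\le x\}$, and $\hat\Phi_n(x)=0$ if $t=0$. Define

$$Q_t(a)=\max_{0\le k\le t}\sum_{i=t-k+1}^t(Y_i-a),\qquad R_t(a)=\max_{0\le k\le n-t}\sum_{i=t+1}^{t+k}(a-Y_i).$$

The switch relation says that $\hat f_t>a$ if and only if all minimizers of $S_k-ak$ are smaller than $t$. Equivalently,

$$\hat f_t>a\iff Q_t(a)>R_t(a).\tag{2.1}$$

For $0\le t\le n$, let $D_t=\sum_{i\le t}(Y_i-\hat f_i)$ be the distance from $S$ to its minorant. Let $\ell(t)$ be the largest $k\ge1$ with

$$k\,(f_{t+k}-f_{t-k+1})^2\le1,$$

and $\ell(t)=0$ if there is none. Thus $\ell(t)$ is the length over which the noise hides the growth of $f$. By inclusion of windows, $\ell$ is 1-Lipschitz, and $\ell(0)=\ell(n)=0$.

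**Lemma 2.1.** There is a universal $K$ with $\|D_t\|_2\le K\sqrt{\ell(t)+1}$. If $k\ge1$ and $\min(t,n-t)\le k$, then $\mathbb P(D_t>x)\le2e^{-x^2/(2k)}$ for all $x>0$.

For an interval $B$ of indices, let $J_B=\sum_{i\in B}|(\Pi Y_B)_i-f_i|$ be the error of the fit that uses only the labels in $B$. Write $J=J_{(0,n]}$. Let $\operatorname{osc}B$ be the oscillation of $f$ on $B$. Let $M^B_k$ be the sum of the first $k$ variables $\varepsilon_i$, $i\in B$.

**Lemma 2.2.**

(i) $\|\Pi y-\Pi z\|_1\le\|y-z\|_1$ for all $y,z$.

(ii) $0\le J_{(0,t]}+J_{(t,n]}-J\le2D_t$.

(iii) $|M^B_{|B|}|\le J_B\le2|B|\operatorname{osc}B+3\max_k|M^B_k|$. If $f$ is constant on $B$, then $J_B=M^B_{|B|}-2\min_{k\ge0}M^B_k$.

Both lemmas are proved in the Appendix. By (i), one label changes $J_B$ by at most 1. The bounded differences inequalities give

$$\operatorname{Var}J_B\le|B|/4,\qquad\mathbb P\big(\pm(J_B-\mathbb EJ_B)>x\big)\le e^{-2x^2/|B|}.\tag{2.2}$$

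Restricting $f$ to a subinterval can only decrease $\ell$. Hence, if cuts at $t_1,\dots,t_N$ divide $(0,n]$ into intervals $B_0,\dots,B_N$, repeated use of (ii) gives

$$J\le\sum_jJ_{B_j},\qquad\Big\|\sum_jJ_{B_j}-J\Big\|_2\le K_0\sum_{j}\sqrt{\ell(t_j)+1},\tag{2.3}$$

with a universal constant $K_0$.

## 3 The local case

Fix $x_0\in(0,1)$. Assume $\theta_n=\Phi_n(x_0)\to\theta\in(0,1)$, and put $\sigma^2=\theta(1-\theta)$.

### 3.1 All limits in triangular arrays

A *profile* is a nondecreasing function $\psi:\mathbb R\to[-\infty,\infty]$ that is nonpositive on $(-\infty,0)$, nonnegative on $(0,\infty)$, finite near 0, and not zero almost everywhere. Profiles that agree almost everywhere are identified. Convergence to a profile means convergence at its continuity points $t\ne0$.

Let $\Psi(t)=\int_0^t\psi$, and let $W$ be a two-sided Brownian motion. Define

$$Q(a)=\sup_{t\le0}\{at-\Psi(t)-W(t)\},\qquad R(a)=\sup_{t\ge0}\{at-\Psi(t)-W(t)\},$$

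and $Z_\psi=\sup\{a:Q(a)>R(a)\}$. This is the slope at zero of the greatest convex minorant of $\Psi+W$. Brownian scaling gives

$$Z_{c\psi(c^2\cdot)}\overset d=cZ_\psi\qquad(c>0).\tag{3.1}$$

For $r>0$, the rescaled regression function is

$$\psi_{n,r}(t)=r\big(\Phi_n(x_0+t\sigma^2r^2/n)-\theta_n\big).$$

A rate that suits every function is $r_n^*=\sqrt{nh_n^*}/\sigma$, where

$$h_n^*=\sup\big\{h>0:\ nh\,(\Phi_n(x_0+h)-\Phi_n(x_0-h))^2\le1\big\}.$$

**Theorem 3.1.** The law of $Z_\psi$ has no atoms, and the following hold.

(i) If $r_n\to\infty$ and $\psi_{n,r_n}$ converges to a profile $\psi$, then $r_n(\hat\Phi_n(x_0)-\theta_n)\to_{\mathcal L}Z_\psi$.

(ii) Suppose that $\Phi_n(x_0+k/n)-\Phi_n(x_0-k/n)\to0$ for every $k$. Then $r_n^*\to\infty$, and every subsequence of $(\psi_{n,r_n^*})$ has a further subsequence converging to a profile. If $a_n>0$ and $a_n(\hat\Phi_n(x_0)-c_n)$ has a nondegenerate limit, then $a_n\asymp r_n^*$ and the limit is an affine image of some $Z_\psi$.

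(iii) Every $Z_\psi$ occurs as a limit in (ii).

Part (i) extends the theorem of Mallick et al. by dropping the growth condition and allowing the rate $\sqrt n$. It therefore also covers the intermediate and fast regimes of Kieffer and Rohde. The proof is in Section 6.

### 3.2 Domains of attraction of a fixed function

Now let $\Phi_n=\Phi$ be continuous at $x_0$. For $\beta\in[0,\infty)$ and $\rho\in[0,1]$, put

$$\psi_{\beta,\rho}(t)=\begin{cases}\rho\,t^\beta,&t>0,\\-(1-\rho)|t|^\beta,&t<0.\end{cases}$$

Let $\psi_{\infty,\rho}$ be zero on $(-1/(1-\rho),1/\rho)$, with value $-\infty$ to the left of this interval and $+\infty$ to its right. Write $Z_{\beta,\rho}$ for the corresponding variables.

Put $\Delta(h)=\Phi(x_0+h)-\Phi(x_0-h)$. For $a>0$, let $h_+(a)$ and $h_-(a)$ be the lengths of the parts of $\{|\Phi-\theta|\le a\}$ to the right and to the left of $x_0$, and put $H=1/h_++1/h_-$. We call $\Phi$ *regular of type $(\beta,\rho)$ at $x_0$* in the following two cases.

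- For $\beta<\infty$: $\Delta>0$ and, as $h\downarrow0$, we have $\Delta(th)/\Delta(h)\to t^\beta$ for all $t>0$ and $(\Phi(x_0+h)-\theta)/\Delta(h)\to\rho$.
- For $\beta=\infty$: as $a\downarrow0$, we have $H(ta)/H(a)\to1$ for all $t>0$ and $1/(h_+(a)H(a))\to\rho$.

**Theorem 3.2.** The following are equivalent.

(a) For some $r_n>0$, the variables $r_n(\hat\Phi_n(x_0)-\theta)$ have a nondegenerate limit law.

(b) $\psi_{n,r_n}\to\psi_{\beta,\rho}$ for some $r_n\to\infty$ and some $(\beta,\rho)\in[0,\infty]\times[0,1]$.

(c) $\Phi$ is regular of some type $(\beta,\rho)$ at $x_0$.

The parameters in (b) and (c) agree. With the sequence from (b), the limit is $Z_{\beta,\rho}$. Different parameters give laws that differ even after rescaling.

The proof is in Section 7. The theorem has the following consequences.

- Chernoff's law is the case $(1,\frac12)$. Hence $n^{1/3}(\hat\Phi_n(x_0)-\theta)$ converges to a positive multiple of a Chernoff variable **if and only if** $\Phi'(x_0)$ exists and is positive.
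- Bounds on the slope do not suffice. If $\Phi(x_0+h)=\theta+h(2+\sin\log|h|)$ near $h=0$, the rate is $n^{1/3}$, but no rescaling of the error has a nondegenerate limit.
- The case $\beta=\infty$ contains functions that are flat near $x_0$, and functions growing like $e^{-1/|h|}$.
- The case $\beta=0$ contains functions growing like $1/\log(1/|h|)$. Here $Q(a)$ and $R(a)$ are exponential with rates $2(a+1-\rho)$ and $2(\rho-a)$, so $Z_{0,\rho}$ is uniform on $[\rho-1,\rho]$.

## 4 A global case

Fix $\eta\in(0,\frac12)$ and assume $\eta\le\Phi_n\le1-\eta$ on $[0,1]$. Let

$$\mathcal E_n=\int_0^1|\hat\Phi_n-\Phi_n|\,dx,$$

which is the $L^1(P_X)$-error in the original scale. Let $m_n$ and $s_n^2$ be the mean and variance of $J/n$ in the sequence model with $f_i=\Phi_n(i/n)$.

**Theorem 4.1.** We have $s_n\asymp n^{-1/2}$, and $(\mathcal E_n-m_n)/s_n$ is tight with no degenerate limit point. The following are equivalent.

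(a) $(\mathcal E_n-m_n)/s_n\to_{\mathcal L}\mathcal N(0,1)$.

(b) $(\mathcal E_n-m_n')/s_n'\to_{\mathcal L}\mathcal N(0,1)$ for some constants $m_n'$ and $s_n'>0$.

(c) $\sqrt n\,(\Phi_n(v)-\Phi_n(u))\to\infty$ for all $0\le u<v\le1$.

For a fixed function, (c) says that it is strictly increasing. It may be nondifferentiable, singular, or have a dense set of jumps. For the arrays of Kieffer and Rohde with $\Phi_0'(0)>0$, (c) says that $n\delta_n^2\to\infty$.

The theorem rests on a result for arbitrary fixed designs. Let $\ell^*=\max_t\ell(t)$, and let $d_W$ be the Wasserstein-1 distance.

**Theorem 4.2.** There are $c,C,n_0>0$, depending only on $\eta$, such that the following hold in the sequence model for all $n\ge n_0$ and all nondecreasing $f\in[\eta,1-\eta]^n$.

(i) $cn\le\operatorname{Var}J\le n/4$.

(ii) $d_W\Big(\dfrac{J-\mathbb EJ}{\sqrt{\operatorname{Var}J}},\mathcal N(0,1)\Big)\le C\Big(\dfrac{\ell^*}n\Big)^{1/6}$.

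(iii) Along any sequence of such vectors with $n\to\infty$ and $\liminf\ell^*/n>0$, no weak limit point of $(J-\mathbb EJ)/\sqrt n$ is normal.

For a fixed function we can also describe the nonnormal limits. Call a maximal nondegenerate interval of constancy a *plateau*.

**Corollary 4.3.** Let $\Phi_n=\Phi$ have plateaus of lengths $l_j$ and heights $\vartheta_j$. Every weak limit point of $\sqrt n(\mathcal E_n-m_n)$ is, for some $v\ge0$, the law of

$$\sqrt v\,G+\sum_j\sqrt{l_j\vartheta_j(1-\vartheta_j)}\,(\chi_j-\mathbb E\chi_j).$$

Here all variables are independent, $G$ is standard normal, and the $\chi_j$ have the chi distribution with three degrees of freedom.

The proofs are in Sections 8 and 9.

## 5 Further statistical implications and open problems

**The bootstrap.** Consider the setting of Kieffer and Rohde (2025). The feature has a continuous positive density $p_X$ on $[-T,T]$, and $x_0\in(-T,T)$. Moreover $\Phi_n=\Phi_0(\delta_n\cdot)$ with $\delta_n\downarrow0$, where $\Phi_0$ is continuously differentiable near 0 and $\Phi_0'(0)>0$. Put $w_n=(n/\Phi_n'(x_0))^{1/3}\wedge\sqrt n$.

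By a *bootstrap* we mean any statistic $T_n^*$ computed from the data and independent randomization. Call it *consistent along* $(\delta_n)$ if the bounded Lipschitz distance between the conditional law of $w_nT_n^*$ and the law of $w_n(\hat\Phi_n(x_0)-\Phi_n(x_0))$ tends to zero in probability.

**Proposition 5.1.**

(i) A single bootstrap is consistent along all sequences with $n\delta_n^2\to\infty$.

(ii) If a bootstrap is consistent along two sequences for which $n\delta_n^2$ has finite limits $\gamma$ and $\gamma'$, then $\gamma=\gamma'$.

So no bootstrap is valid in all regimes. The contiguity argument behind (ii) is of the kind used by Leeb and Pötscher (2006). The additional point is that the limit law determines $\gamma$.

**Open problems.** We do not know whether the law of $Z_\psi$ determines a general profile $\psi$. If it does, the condition in Theorem 3.1(i) is also necessary for arrays. Theorem 4.1 gives no closed form for $m_n$ and $s_n$; under smoothness, the results cited in Section 1.1 provide one. We do not claim that the exponent $1/6$ in Theorem 4.2 is optimal.

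## 6 Proof of Theorem 3.1

**The limit variable.** The function $R$ is nondecreasing and convex. It is finite for $a<\psi(\infty)$. For $a\ge\psi(\infty)$ it is infinite, since then $at-\Psi(t)\ge0$ for $t\ge0$. Being lower semicontinuous, it is continuous as a map into $[0,\infty]$, and it tends to $\infty$ as $a\to\infty$. The mirror statements hold for $Q$.

Since $\psi(-\infty)<\psi(\infty)$, the variables $Q(a)$ and $R(a)$ are never both infinite. Therefore $Z_\psi$ is finite, and

$$\{Z_\psi>a\}=\{Q(a)>R(a)\},\qquad\{Z_\psi=a\}\subset\{Q(a)=R(a)\}.$$

As $\psi$ is bounded near 0, we have $R(a)>0$ almost surely. So $R(a)$ equals the supremum over $t\ge1/k$ for some $k\in\mathbb N$. That supremum is $-W(1/k)$ plus an independent variable. Hence $R(a)$ has no finite atom. By independence, $\mathbb P(Q(a)=R(a))=0$, and $Z_\psi$ has no atoms.

**Proof of (i).** Put $r=r_n$, $b=\sigma^2r^2$ and $g=\sigma^2r$. Let $m$ be the number of features in $[0,x_0]$. Let $q_j=f_{m+j}$ be the means to the right of $x_0$.

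For $0<t'<t<t''$, the law of large numbers for binomial counts shows that, with probability tending to one,

$$\psi_{n,r}(t')\le r(q_{\lceil bt\rceil}-\theta_n)\le\psi_{n,r}(t'').$$

The conventions on infinite values make this true beyond the end of the design as well. Thus $r(q_{\lceil bt\rceil}-\theta_n)\to\psi(t)$ in probability at continuity points. The same holds on the left. Passing to subsequences and conditioning, we may assume that the design is fixed and that this convergence holds.

Take independent uniform variables $U_j$, and realize $Y_{m+j}=1\{U_j\le q_j\}$. Put $\bar Y_j=1\{U_j\le\theta_n\}$ and

$$W_n(t)=\frac1g\sum_{j\le bt}(\bar Y_j-\theta_n),\qquad\Psi_n(t)=\frac1g\sum_{j\le bt}(Y_{m+j}-\bar Y_j),$$

with $\Psi_n(t)=\infty$ if $\lfloor bt\rfloor>n-m$. Then

$$g^{-1}R_m(\theta_n+a/r)=\sup_{t\ge0}\big\{a\lfloor bt\rfloor/b-\Psi_n(t)-W_n(t)\big\}.\tag{6.1}$$

By Donsker's theorem, $W_n\to_{\mathcal L}W$ uniformly on compact sets. Let $t_+=\sup\{t:\psi(t)<\infty\}$. For $t\ne t_+$ we have $\mathbb E\Psi_n(t)\to\Psi(t)$, by bounded convergence below $t_+$ and Fatou's lemma above it. Whenever $\Psi_n(t)$ is finite, $\operatorname{Var}\Psi_n(t)\le\mathbb E\Psi_n(t)/g$. So $\Psi_n(t)\to\Psi(t)$ in probability.

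Since $\Psi_n$ is nondecreasing, the supremum over $[0,T]$ in (6.1) differs from the maximum over a grid by at most the oscillation of $a\lfloor bt\rfloor/b-W_n(t)$ between grid points. It therefore converges in law to $\sup_{0\le t\le T}\{at-\Psi(t)-W(t)\}$.

If $a\ge\psi(\infty)$, letting $T\to\infty$ shows that (6.1) tends to $\infty=R(a)$. If $a<\psi(\infty)$, there are $K,\epsilon>0$ such that, for large $n$, the process in (6.1) has mean at most $K-\epsilon t$ and variance at most $Kt$. Kolmogorov's inequality on dyadic intervals then shows that it is positive somewhere on $[T,\infty)$ with probability $O(1/T)$.

In both cases (6.1) converges in law to $R(a)$. Likewise $g^{-1}Q_m(\theta_n+a/r)\to_{\mathcal L}Q(a)$, independently. By (2.1),

$$\mathbb P\big(r(\hat\Phi_n(x_0)-\theta_n)>a\big)\to\mathbb P(Q(a)>R(a))=\mathbb P(Z_\psi>a).$$

**Proof of (ii).** The assumption gives $nh_n^*\to\infty$. By the definition of $h_n^*$, the difference $\psi_{n,r_n^*}(t)-\psi_{n,r_n^*}(-t)$ is at most $1/(\sigma\sqrt t)$ for $0<t<1$, and at least $1/(\sigma\sqrt t)$ for $t>1$. So every limit supplied by Helly's selection theorem is a profile. The last assertion follows from (i) and the convergence of types theorem.

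**Proof of (iii).** Set $\psi(0)=0$ and $r_n=n^{1/4}$. Let $\Phi_n(x)$ be $\theta+r_n^{-1}\psi\big(n(x-x_0)/(\sigma^2r_n^2)\big)$, truncated to $[0,1]$. Then (i) applies and the assumption of (ii) holds. ∎

## 7 Proof of Theorem 3.2

The main step is (a)⇒(b). Convergence along all sample sizes forces the limit to keep its shape when the noise level changes. At small noise, the extreme quantiles reveal the profile.

For a profile $\psi$ and $s>0$, let $Z^{(s)}=Z_{\sqrt s\psi}/\sqrt s$. This is the slope at zero of the minorant of $\Psi+W/\sqrt s$. Put

$$I_\pm(a)=\frac12\int_0^\infty\big(a-|\psi(\pm t)|\big)_+^2\,dt,\qquad\omega_\pm(y)=\sup\{a:I_\pm(a)\le y\}\quad(y>0).$$

These are one-sided versions of the local modulus of Cai, Low and Xia (2013). Both $\omega_\pm$ are finite and nonnegative, and $\omega=\omega_++\omega_-$ is positive.

**Lemma 7.1.** For $a,s>0$ we have $\mathbb P(Z^{(s)}>a)\le e^{-sI_+(a)}$. For $y>0$, the upper $e^{-sy}$-quantile of $\pm Z^{(s)}$ tends to $\omega_\pm(y)$ as $s\to\infty$.

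*Proof.* By reflection it suffices to treat the sign $+$. Let $V(t)=at-\Psi(t)-W(t)/\sqrt s$. Let $Q$ and $R$ be its suprema on the negative and the positive half-line.

For the first claim we may assume $a<\psi(\infty)$, since otherwise the probability is zero. As $\Psi\ge0$, the variable $Q$ is dominated by an exponential variable with rate $2sa$. So $\mathbb P(Q>R)\le\mathbb Ee^{-saR}$.

On $(0,\infty)$, the function $w=(a-\psi)_+$ is nonincreasing, at most $a$, and has bounded support. Integration by parts gives $\int w\,dV=\int V\,d(-w)\le aR$. The left side is normal with mean $2I_+(a)$ and variance $2I_+(a)/s$. Hence $\mathbb Ee^{-saR}\le e^{-sI_+(a)}$. This proves the first claim, and it shows that the upper limit of the quantiles is at most $\omega_+(y)$.

Now let $a<a'<\omega_+(y)$. The function $I_+$ is strictly increasing where it is positive and finite, so $I_+(a')<y$. Let $\tilde{\mathbb P}$ be the law of the path when $\psi$ is replaced by $\psi\vee a'$ on $(0,\infty)$.

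Under $\tilde{\mathbb P}$, the variable $sR$ is dominated by an exponential variable with rate $2(a'-a)$. Independently of it, $sQ\ge sV(-1/s)\ge G-K$ for large $s$, where $G$ is standard normal. So $\tilde{\mathbb P}(Z^{(s)}>a)$ stays bounded away from zero.

By the Cameron–Martin formula, $\log(d\tilde{\mathbb P}/d\mathbb P)=sI_+(a')+O_{\tilde{\mathbb P}}(\sqrt s)$. Hence $\mathbb P(Z^{(s)}>a)>e^{-sy}$ for large $s$. ∎

**Lemma 7.2.** Let $\psi$ be a profile and $Z$ a random variable. Suppose that for every $s>0$ there is $\kappa(s)>0$ with $Z^{(s)}\overset d=\kappa(s)Z$. Then $\psi=c\,\psi_{\beta,\rho}(c^2\cdot)$ for some $c>0$, where $(\beta,\rho)$ depends only on the law of $Z$ up to scale.

*Proof.* Let $z_\pm(k)$ be the upper $e^{-k}$-quantile of $\pm Z$, and put $z=z_++z_-$. Lemma 7.1 gives $\kappa(s)z_\pm(sy)\to\omega_\pm(y)$ as $s\to\infty$. Taking ratios eliminates $\kappa$. For all $\lambda,y>0$,

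$$\frac{\omega(\lambda y)}{\omega(y)}=\lim_{k\to\infty}\frac{z(\lambda k)}{z(k)},\qquad\frac{\omega_+(y)}{\omega(y)}=\lim_{k\to\infty}\frac{z_+(k)}{z(k)}.$$

The right sides do not depend on $y$. Since $\omega$ is nondecreasing, it follows that $\omega_\pm(y)=C_\pm y^\gamma$ with $\gamma\ge0$ and $C_++C_->0$. Both $\gamma$ and the proportion $C_+:C_-$ are determined by the law of $Z$ up to scale.

It remains to invert these formulas, which we do on $(0,\infty)$.

- If $C_+=0$ or $\gamma=0$, then $I_+$ vanishes below $C_+$ and is infinite above it. This forces $\psi=C_+$.
- Otherwise $I_+(a)=(a/C_+)^{1/\gamma}$. We also have $I_+(a)=\int_0^a(a-u)h(u)\,du$, where $h(u)$ is the length of $\{t>0:\psi(t)\le u\}$. So $h(u)$ is a positive multiple of $u^{1/\gamma-2}$. As $h$ is nondecreasing, $\gamma\le\frac12$. For $\gamma<\frac12$, we get that $\psi$ is a multiple of $t^\beta$ with $\gamma=\beta/(2\beta+1)$. For $\gamma=\frac12$, it is zero up to $2/C_+^2$ and infinite afterwards.

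The negative half-line is treated in the same way. So $\psi$ is a rescaling of $\psi_{\beta,\rho}$, where $\gamma$ determines $\beta$ and then $C_+:C_-$ determines $\rho$. ∎

**(a)⇒(b).** Let $Z$ be the limit. By Theorem 3.1(ii), $r_n\asymp r_n^*\to\infty$. Since $\psi_{n,cr}=c\,\psi_{n,r}(c^2\cdot)$, every subsequence of $(\psi_{n,r_n})$ has a further subsequence converging to a profile. Let $\psi$ be such a limit, along indices $n'$. Then $Z_\psi\overset d=Z$.

Fix $s>0$ and put $N=\lfloor sn'\rfloor$. Then

$$\psi_{N,\sqrt s\,r_{n'}}(t)=\sqrt s\,\psi_{n',r_{n'}}(t\,sn'/N),$$

which converges to the profile $\sqrt s\,\psi$. By Theorem 3.1(i), $r_{n'}(\hat\Phi_N(x_0)-\theta)\to_{\mathcal L}Z^{(s)}$. By (a), $r_N(\hat\Phi_N(x_0)-\theta)\to_{\mathcal L}Z$. Convergence of types gives $Z^{(s)}\overset d=\kappa(s)Z$ for some $\kappa(s)>0$.

Lemma 7.2 now yields $\psi=c\,\psi_{\beta,\rho}(c^2\cdot)$, with $(\beta,\rho)$ independent of the subsequence. By (3.1), $Z\overset d=cZ_{\beta,\rho}$, which also determines $c$. So the whole sequence converges, and (b) holds with $r_n/c$.

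**(b)⇒(a).** This is Theorem 3.1(i). Each $\psi_{\beta,\rho}$ satisfies the hypothesis of Lemma 7.2 by (3.1). Therefore different parameters give laws that differ up to scale.

**(b)⇔(c).** Write $h_n=\sigma^2r_n^2/n$. For $\beta<\infty$, the convergence in (b) says that, for all $t>0$,

$$r_n\Delta(th_n)\to t^\beta,\qquad r_n(\Phi(x_0+th_n)-\theta)\to\rho t^\beta.\tag{7.1}$$

For $\beta=\infty$, it says that, for all $a>0$,

$$h_nH(a/r_n)\to1,\qquad h_n/h_+(a/r_n)\to\rho.\tag{7.2}$$

Assume (c). For $\beta<\infty$, choose $h_n\to0$ with $nh_n\Delta(h_n)^2\to\sigma^2$. For $\beta=\infty$, choose $r_n\to\infty$ with $\sigma^2r_n^2H(1/r_n)/n\to1$. These choices are possible because a regularly varying function of positive index has an asymptotic inverse (Bingham, Goldie and Teugels, 1987, Theorem 1.5.12). They give (7.1) and (7.2), respectively.

Assume (b). Both $\psi_{n+1,r_n}$ and $\psi_{n+1,r_{n+1}}$ tend to $\psi_{\beta,\rho}$. By Theorem 3.1(i) and convergence of types, $r_{n+1}/r_n\to1$, and so $h_{n+1}/h_n\to1$. In case (7.1) we also have $h_n\to0$, because $\Delta$ is infinite at large arguments. Every small $h$ thus lies between two consecutive $h_n$, and every small $a$ between two consecutive $1/r_n$. Monotonicity of $\Phi$ and $h_\pm$ extends (7.1) and (7.2) to the limits in (c). ∎

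## 8 Proof of Theorem 4.2

### 8.1 The variance

The upper bound in (i) is (2.2). For the lower bound, we find disjoint intervals on each of which unusually small noise lowers the expected error. The principle of conditioning on local configurations is that of Avram and Bertsimas (1993).

A comparison of second and fourth moments gives $c_1=c_1(\eta)>0$ with $\mathbb E|M^B_{|B|}|\ge c_1\sqrt{|B|}$ for all $B$. Fix an integer $A\ge2$ with $2K_0\sqrt{3/A}\le c_1/3$. The integer $L_0\ge A$ will be chosen below, depending only on $\eta$.

Call $t$ a *centre* if $L=\ell(t)\ge L_0$ and $\ell\le2L$ on its *range* $[t-AL,t+AL]\cap[0,n]$.

**Claim I.** For $n\ge n_0$, there are centres with disjoint ranges whose values $L$ sum to at least $n/(14A)$.

*Proof.* Let $\ell(u)\ge L_0$. Among all $t$ with $|t-u|\le A\ell(t)$, take one maximizing $L=\ell(t)$. A point $v$ of its range with $\ell(v)>2L$ would satisfy $|v-u|\le2AL\le A\ell(v)$, contradicting maximality. So $u$ lies in the range of a centre.

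If $\ell(u)<L_0$ and $L_0\le u\le n-L_0$, then $f_{u+L_0}-f_{u-L_0+1}>L_0^{-1/2}$. These differences sum over $u$ to at most $2L_0$. So at most $2L_0^{3/2}+2L_0$ points have $\ell(u)<L_0$, and for large $n$ the ranges cover at least $n/2$ points.

By the Vitali covering lemma, there are disjoint ranges such that the intervals $[t-3AL,t+3AL]$ cover these points. Thus $\sum(6AL+1)\ge n/2$. ∎

**Claim II.** There is $c_2=c_2(\eta)>0$ such that the range of every centre contains an interval $B$ with $\operatorname{Var}\mathbb E[J\mid Y_B]\ge c_2L$.

*Proof.* Move right from the centre $t$ until $\ell\le L/A$ or the distance $AL$ is reached, and call this point $t_2$. Define $t_1$ in the same way on the left, and put $B=(t_1,t_2]$. Since $\ell$ is 1-Lipschitz, $L\le|B|\le2AL$.

At each endpoint, either $\ell\le L/A$, or $\ell\le2L$ and $|B|\ge AL$. In both cases $\ell+1\le3|B|/A$. Put $\mu=\mathbb EJ_{(0,t_1]}+\mathbb EJ_{(t_2,n]}$. By (2.3) and Lemma 2.2(iii),

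$$\mathbb EJ\ge\mu+\mathbb EJ_B-\tfrac13c_1\sqrt{|B|}\ge\mu+\tfrac23c_1\sqrt{|B|}.\tag{8.1}$$

For $t_1<i<t_2$ we have $\ell(i)\ge k:=\lceil L/A\rceil$, and so $f_{i+k}-f_i\le k^{-1/2}$. Since $|B|/k\le2A^2$, this gives $\operatorname{osc}B\le K_1|B|^{-1/2}$ with $K_1$ depending only on $A$.

Split $B$ into $N\le|B|$ intervals of length at most $2|B|/N$. Subadditivity and Lemma 2.2(iii) give

$$J_B\le4K_1\sqrt{|B|}/N+6N\max_k|M^B_k|.$$

Choose first $N$ and then $\nu>0$ such that the right side is at most $\frac13c_1\sqrt{|B|}$ on the event

$$E=\{\max_k|M^B_k|\le\nu\sqrt{|B|}\}.$$

By the invariance principle for triangular arrays, we can choose $L_0\ge N$ so large that $\mathbb P(E)\ge p>0$, with $p$ depending only on $\nu$. On $E$, subadditivity and (8.1) give

$$\mathbb E[J\mid Y_B]\le\mu+J_B\le\mathbb EJ-\tfrac13c_1\sqrt{|B|}.$$

So the variance is at least $pc_1^2L/9$. ∎

For disjoint intervals $B$, the variables $\mathbb E[J\mid Y_B]-\mathbb EJ$ are projections of $J-\mathbb EJ$ onto mutually orthogonal subspaces. Their variances therefore sum to at most $\operatorname{Var}J$. Claims I and II prove (i).

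### 8.2 The normal approximation

Put $\epsilon=(\ell^*/n)^{1/6}$. By Claim I, $\ell^*\ge1$. We may assume that $\epsilon$ is small, since the distance in (ii) is at most 2.

Cut $(0,n]$ into $N=\lceil\epsilon^{-2}\rceil$ intervals $B_j$ of length at most $2n/N$, and put $J'=\sum_jJ_{B_j}$. By (2.3),

$$\|J-J'\|_2\le KN\sqrt{\ell^*}\le K\epsilon\sqrt n.$$

By (i), $\operatorname{Var}J'\ge cn/2$, and the standardized versions of $J$ and $J'$ differ by at most $K\epsilon$ in $L^2$.

The summands of $J'$ are independent. By (2.2), their third absolute central moments are at most $K(n/N)^{3/2}$. For independent summands, the Wasserstein distance of the standardized sum to $\mathcal N(0,1)$ is at most a universal constant times the Lyapunov ratio (Chen, Goldstein and Shao, 2011, Chapter 3). That ratio is at most $KN^{-1/2}\le K\epsilon$. This proves (ii).

### 8.3 Nonnormal limits

By the Arzelà–Ascoli theorem, we may assume that $\ell(\lfloor nx\rfloor)/n\to\lambda(x)$ uniformly on $[0,1]$. Here $\lambda$ is continuous, not identically zero, and $\lambda(0)=\lambda(1)=0$. Let $(u,v)$ be a component of $\{\lambda>0\}$, and put $B=(\lfloor nu\rfloor,\lfloor nv\rfloor]$.

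By (2.3), cutting at the ends of $B$ changes $J$ by $o(\sqrt n)$ in $L^2$. By (2.2), any limit point of $(J-\mathbb EJ)/\sqrt n$ is therefore an independent sum $\xi+\xi'$, where $\xi$ is a limit point of $(J_B-\mathbb EJ_B)/\sqrt n$. Part (i) and uniform integrability give $\operatorname{Var}\xi>0$. By Cramér's decomposition theorem, it suffices to show that $\xi$ is not normal.

Fix $0<\epsilon<(v-u)/3$. Split $B$ into consecutive intervals $B_1,B_2,B_3$ with $|B_1|=|B_3|=\lfloor\epsilon n\rfloor$. On $B_2$, the ratio $\ell/n$ is bounded away from zero, so $\operatorname{osc}B_2=O(n^{-1/2})$. Lemma 2.2(iii) gives $\mathbb EJ_{B_2}\le K_\epsilon\sqrt n$.

Apply the first inequality of Lemma 2.2(ii) to $\mathbb EJ_B$ and the second to $J_B$. This yields

$$J_B-\mathbb EJ_B\ge\sum_{j=1,3}(J_{B_j}-\mathbb EJ_{B_j})-K_\epsilon\sqrt n-2D'-2D''.$$

Here $D'$ and $D''$ are distances to a minorant, each taken within $\epsilon n$ of an end of the interval being fitted. By (2.2) and Lemma 2.1,

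$$\mathbb P(\xi<-K_\epsilon-6x)\le6e^{-x^2/(2\epsilon)}\qquad(x>0).$$

Since $\epsilon$ is arbitrarily small, the lower tail of $\xi$ is lighter than that of every nondegenerate normal law. ∎

## 9 Proofs of Theorem 4.1 and Corollary 4.3

Let $J^X$ and $J^0$ be the errors in the sequence models with $f^X_i=\Phi_n(X_{(i)})$ and $f^0_i=\Phi_n(i/n)$.

**Claim I.** $n\mathcal E_n=J^X+o_{\mathbb P}(\sqrt n)$.

*Proof.* The class of functions $|g_1-g_2|$, with $g_1,g_2:[0,1]\to[0,1]$ nondecreasing, has bracketing entropy $O(1/\epsilon)$ in $L^2$. It is therefore Donsker (van der Vaart, 1998, Theorem 19.5 and Example 19.11). The NPMLE is consistent in $L^1$, and hence in $L^2$, uniformly over monotone functions (Kieffer and Rohde, 2025, Proposition 2.3). Asymptotic equicontinuity of the empirical process at $|\hat\Phi_n-\Phi_n|$ gives the claim. ∎

**Claim II.** The two models can be coupled so that $\mathbb E|J^X-J^0|\le Kn^{11/24}$.

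*Proof.* Put $N=\lceil n^{1/12}\rceil$ and $\delta=n^{-1/3}$. Let $C(a)$ be the total number of entries of $f^X$ and $f^0$ in $[a-\delta,a+\delta]$. Since $\int\mathbb EC(a)\,da=4n\delta$, each interval $((j-1)/N,j/N)$ contains a level $a_j$ with $\mathbb EC(a_j)\le4Nn^{2/3}$.

Cut both vectors after their last entry that is at most $a_j$. At this cut, $\ell\le C(a_j)+\delta^{-2}$. By (2.3), all cuts together change each error by at most $KN^{3/2}n^{1/3}\le Kn^{11/24}$ in mean.

Now compare the two $j$th pieces. Their values lie in a common interval of length at most $2/N$. Let $p_j$ be the length of the set of $x$ for which $\Phi_n(x)$ belongs to this piece, and put $e_j=\sqrt{np_j}+1$. For every level $a$, the numbers of entries of the two pieces that are at most $a$ count the points of the two designs in one and the same interval. So they differ by at most $e_j$ in mean. The same holds for the difference $d_j$ of the lengths of the pieces.

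Delete the last $d_j$ entries of the longer piece. By Lemmas 2.1 and 2.2, this changes its error by at most $K(e_j/N+\sqrt{e_j})$ in mean.

The remaining vectors are nondecreasing and of equal length. Their $\ell^1$-distance is the integral over $a$ of the absolute difference of their counting functions, so it has mean at most $2e_j/N$. Generate their labels from common uniform variables. By Lemma 2.2(i), their errors then differ by at most $4e_j/N$ in mean.

Since $\sum_jp_j=1$, summing over $j$ gives $K(\sqrt{n/N}+Nn^{1/4})\le Kn^{11/24}$. ∎

**Proof of Theorem 4.1.** Claims I and II give

$$\sqrt n(\mathcal E_n-m_n)=(J^0-\mathbb EJ^0)/\sqrt n+o_{\mathbb P}(1).$$

The first assertion follows from Theorem 4.2(i) and (2.2).

For the vectors $f^0$, condition (c) is equivalent to $\ell^*/n\to0$. Indeed, suppose that $\sqrt n(\Phi_n(v)-\Phi_n(u))$ is bounded along a subsequence. Then $\ell/n$ is bounded below at the midpoint of $[u,v]$ along it. Conversely, if $\ell^*\ge\epsilon n$ along a subsequence, the corresponding windows contain a fixed interval along a further subsequence, and (c) fails.

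Hence (c) implies (a) by Theorem 4.2(ii), and (a) implies (b). If (c) fails, Theorem 4.2(iii) gives a nondegenerate, nonnormal limit point of $\sqrt n(\mathcal E_n-m_n)$. By convergence of types, (b) fails. ∎

**Proof of Corollary 4.3.** It suffices to treat $J^0$. For $N\ge1$, cut $[0,1]$ at finitely many points, none of them interior to a plateau. Choose them so that the $N$ longest plateaus (or all, if there are fewer) are pieces, and the other pieces have length at most $\epsilon_N$, where $\epsilon_N\to0$. At these cuts $\ell=o(n)$. So, by (2.3), $J^0$ is the sum of the independent errors on the pieces, up to $o(\sqrt n)$ in $L^2$.

On the $j$th plateau, Lemma 2.2(iii) and Donsker's theorem show that the error divided by $\sqrt n$ tends to

$$\sqrt{l_j\vartheta_j(1-\vartheta_j)}\,\big(W(1)-2\min_{[0,1]}W\big).$$

The means converge as well. The last factor has the chi distribution with three degrees of freedom (Pitman, 1975).

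By (2.2), the other centred errors, divided by $\sqrt n$, have third absolute moments summing to $O(\sqrt{\epsilon_N})$. By Lindeberg's method, their sum is within $O(\sqrt{\epsilon_N})$ of a centred normal variable, for test functions with three bounded derivatives. Let $n\to\infty$ along the subsequence, and then let $N\to\infty$. ∎

## 10 Proof of Proposition 5.1

**(i)** Let $\hat b$ be the least squares slope of the labels on the features. Its conditional mean is a weighted average of difference quotients of $\Phi_n$, so it equals $\delta_n\Phi_0'(0)(1+o(1))$. Its conditional variance is $O_{\mathbb P}(1/n)$. Hence $\hat b/\Phi_n'(x_0)\to1$ in probability whenever $n\delta_n^2\to\infty$.

Let $\bar Y$ be the mean label, let $\hat p>0$ be consistent for $p_X(x_0)$, and let $\zeta$ be an independent copy of $\arg\min_t\{W(t)+t^2\}$. Put

$$T_n^*=\big(4\bar Y(1-\bar Y)\,\hat b_+/(n\hat p)\big)^{1/3}\zeta.$$

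This is consistent because $(np_X(x_0)/(4\sigma^2\Phi_n'(x_0)))^{1/3}(\hat\Phi_n(x_0)-\Phi_n(x_0))\to_{\mathcal L}\zeta$ in this regime (Kieffer and Rohde, 2025, Theorem 3.2(i)).

**(ii)** Let $u_0=F_X(x_0)$, $\tau=1-u_0$ and $\phi(t)=\Phi_0'(0)(F_X^{-1}(u_0+t)-x_0)/\sigma$. If $n\delta_n^2\to\gamma$, Theorem 3.1(i) applies with $r_n=\sqrt n/\sigma$. The profile $\psi_\gamma$ equals $\sqrt\gamma\,\phi$ on $(-u_0,\tau)$ and is infinite outside this interval.

Here $w_n/\sqrt n$ has a positive limit. So consistency means that the conditional law of $\sqrt nT_n^*$ tends in probability to the law of $\sigma Z_{\psi_\gamma}$.

The two regression functions differ by $O(n^{-1/2})$ uniformly and stay away from 0 and 1. The $\chi^2$-divergences of the two product laws are therefore bounded, and the laws are mutually contiguous. So both limits in probability hold under the same law, and $Z_{\psi_\gamma}\overset d=Z_{\psi_{\gamma'}}$.

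It remains to show that this law determines $\gamma$. Since $\int_0^\tau\phi>0$, it suffices to prove that, as $a\to\infty$,

$$\log\mathbb P(Z_{\psi_\gamma}>a)=-I_+(a)+O(a^{2/3})=-\frac{\tau a^2}2+a\sqrt\gamma\int_0^\tau\phi+O(a^{2/3}).$$

The upper bound is Lemma 7.1 with $s=1$.

For the lower bound put $g=a^{-1/3}$. On $[0,\tau]$, the process $V(t)=at-\Psi(t)-W(t)$ is a Brownian motion with drift $w=a-\psi_\gamma$. For large $a$, this drift is nonincreasing with values in $[0,a]$. Integration by parts gives $|\int_0^\tau w\,dW|\le a\sup_{[0,\tau]}|W|$. The Cameron–Martin formula and the small ball estimate for Brownian motion yield

$$\mathbb P(R(a)\le g)\ge e^{-I_+(a)-ag}\,\mathbb P\Big(\sup_{[0,\tau]}|W|\le g\Big)\ge e^{-I_+(a)-ag-K/g^2}.$$

Evaluating $V$ at $t=-g/a$ gives, for large $a$,

$$\mathbb P(Q(a)>g)\ge\mathbb P\big(-W(-g/a)>3g\big)\ge e^{-Kag}.$$

The two events are independent, and together they imply $Z_{\psi_\gamma}>a$. Finally, $ag=g^{-2}=a^{2/3}$. ∎

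## Appendix: Proofs of Section 2

**Proof of Lemma 2.1.** We may assume $0<t<n$, since otherwise $D_t=0$. For every $a$, the line $k\mapsto ak+\min_j(S_j-aj)$ lies below $S$, and hence below its convex minorant. Therefore

$$D_t\le\max(Q_t(a),R_t(a)).$$

Let $M_j$ be the partial sums of $\pm\varepsilon_i$, starting from $t$ in either direction. Hoeffding's lemma and the maximal inequality for supermartingales give

$$\mathbb P\big(\max_j(M_j-j\mu)>x\big)\le e^{-8\mu x},\qquad\mathbb P\big(\max_{j\le k}M_j>x\big)\le e^{-2x^2/k}.$$

Put $k=\ell(t)+1$ and $\mu=1/(2\sqrt k)$. Then $f_{t+k}-f_{t-k+1}>2\mu$. Let $a$ be the point of $[f_{t-k+1}+\mu,\,f_{t+k}-\mu]$ closest to $f_t$, so that $|a-f_t|\le\mu$.

In both $Q_t(a)$ and $R_t(a)$, the first $k-1$ summands have mean at most $\mu$, and the others have mean at most $-\mu$. The sum of $j$ terms thus has mean at most $\sqrt k-j\mu$. Hence $\mathbb P(D_t>\sqrt k+x)\le2e^{-4x/\sqrt k}$, which proves the first claim.

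For the second claim, assume by symmetry that $t\le k$, and take $a=f_t-x/(2k)$. Then $Q_t(a)\le x/2+\max_{j\le t}M_j$, and the summands of $R_t(a)$ have mean at most $-x/(2k)$. So $\mathbb P(D_t>x)\le e^{-x^2/(2k)}+e^{-4x^2/k}$. ∎

**Proof of Lemma 2.2.** (i) This is the classical argument of Crandall and Tartar (1980). Since $\Pi$ preserves order and sums,

$$\sum_i(\Pi y-\Pi z)_{i,+}\le\sum_i\big(\Pi(y\vee z)-\Pi z\big)_i=\sum_i(y_i-z_i)_+.$$

Add the same inequality with $y$ and $z$ exchanged.

(ii) Let $g$ be the concatenation of the fits on $(0,t]$ and $(t,n]$. Its partial sums lie between $S$ and the convex minorant of $S$, so $\Pi g=\hat f$. By (i),

$$J=\|\Pi g-\Pi f\|_1\le\|g-f\|_1=J_{(0,t]}+J_{(t,n]}.$$

The max–min formula gives $g\ge\hat f$ on $(0,t]$ and $g\le\hat f$ on $(t,n]$. On each part the absolute differences sum to $D_t$. So $\|g-\hat f\|_1=2D_t$, and the triangle inequality finishes the proof.

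(iii) The lower bound holds because $\Pi$ preserves sums. The negative entries of $\Pi\varepsilon_B$ sum to $\min_kM^B_k$, and all its entries sum to $M^B_{|B|}$. So

$$\|\Pi\varepsilon_B\|_1=M^B_{|B|}-2\min_kM^B_k,$$

which is the formula for constant $f$. In general, replace $f$ on $B$ by one of its values, keeping $\varepsilon$ fixed. By (i), this changes the error by at most $2|B|\operatorname{osc}B$. ∎
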